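\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title[Diffeomorphisms over unknotted non-orientable surfaces]
{On diffeomorphisms over unknotted non-orientable surfaces with arbitrary Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-orientable closed surface of genus $g$ be unknotted in the 4-sphere. We show that the Guillou-Marin form is the only obstruction to extending its diffeomorphisms smoothly if and only if $g\le 3$ or the normal Euler number is different from $\pm2g$. In the remaining cases the extendable mapping classes form a subgroup of infinite index, and this holds for knotted surfaces too. We also determine, for every unknotted non-orientable surface, which mapping classes extend topologically. As a result, we obtain infinitely many embeddings with the same unknotted image which are topologically isotopic but not smoothly isotopic.
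\end{abstract}
\maketitle

\section{Introduction}

Given a smooth embedding $e$ of a closed surface in $S^4$, a diffeomorphism $\phi$ of the surface is called {\em $e$-extendable\/} if $\Phi\circ e=e\circ\phi$ for some orientation preserving diffeomorphism $\Phi$ of $S^4$. If $\Phi$ is only required to be a homeomorphism, $\phi$ is {\em topologically $e$-extendable}. Both properties depend only on the isotopy class of $\phi$, and the problem is to decide which classes have them.

For unknotted orientable surfaces, Montesinos \cite{Mo} and Hirose \cite{H1} solved this problem in terms of the Rokhlin form. Let $N_g$ be the non-orientable closed surface of genus $g$. The normal Euler number of an embedding of $N_g$ is one of $-2g,-2g+4,\dots,2g$ \cite{Ma}, and the values $\pm 2g$ are called {\em extremal}. For $p+n=g$, let $e_{p,n}$ be the connected sum of $p$ standard projective planes of Euler number $2$ and $n$ of Euler number $-2$. These are the unknotted, or {\em standard}, embeddings. Hirose's $o$-standard embedding is the one in which the signs alternate, so his result can be stated as follows.

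\begin{thm}[\cite{H3}]\label{thm:H}
If $|p-n|\le1$, then the $e_{p,n}$-extendable diffeomorphisms are exactly those preserving the Guillou-Marin form of $e_{p,n}$.
\end{thm}

Conway, Orson and Powell \cite[Theorem E]{COP} proved the topological version of this criterion when $pn\ne0$ or $g\le3$. Their surgery computation was carried to the extremal cases $g=4,5$ by Pencovitch \cite{Pe}. Theorem \ref{thm:H} is quoted in \cite{COP} without the restriction on $p-n$, but \cite{H3} treats only the $o$-standard embedding. Our main result gives the exact range in which the criterion is true.

\begin{thm}\label{thm:main}
Let $g=p+n$.
\begin{enumerate}
\item If $pn\neq0$ or $g\le3$, then a diffeomorphism of $N_g$ is $e_{p,n}$-extendable if and only if it preserves the Guillou-Marin form of $e_{p,n}$.
\item If $pn=0$ and $g\ge4$, then the $e_{p,n}$-extendable classes form a subgroup of infinite index in the mapping class group. The same is true for every smooth embedding of $N_g$, $g\geq4$, with extremal Euler number.
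\end{enumerate}
\end{thm}

The stabilizer of the Guillou-Marin form has finite index. So, for a given genus and a given Euler number in the above range, there is a smooth embedding for which this form is the only obstruction if and only if $g\le 3$ or the Euler number is not extremal. Part (2) comes from a new obstruction: the mapping torus of an extendable diffeomorphism has no twisted triple cup products (Theorem \ref{thm:triple}).

We also complete the topological answer for standard embeddings. Let $x_1,\dots,x_g\in H_1(N_g;\Z_2)$ be the classes of the cores of the $g$ summands.

\begin{thm}\label{thm:top}
If $pn=0$, then $\phi$ is topologically $e_{p,n}$-extendable if and only if $\phi_*$ permutes $x_1,\dots,x_g$. This condition is equivalent to preserving the Guillou-Marin form when $g\le5$, and is strictly stronger when $g\ge6$.
\end{thm}

\begin{cor}\label{cor:exotic}
For every $g\ge4$ there is a diffeomorphism $\beta$ of $N_g$ such that the embeddings $e_{g,0}\circ\beta^k$, $k\in\Z$, are all topologically ambient isotopic, while no two of them are smoothly isotopic.
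\end{cor}

Baykur and Sunukjian \cite{BS} used rim surgery to find exotically knotted surfaces whose smooth and topological extendable subgroups differ; see also \cite{Niu} for the effect of rim surgery on these subgroups. In Corollary \ref{cor:exotic} the surface is smoothly unknotted. We do not determine the smoothly extendable subgroup exactly in case (2) of Theorem \ref{thm:main}; this remains open.

\section{Standard embeddings and the Guillou-Marin form}\label{sec:model}

Complex conjugation $\tau$ acts on the sphere $\C^2\cup\{\infty\}$ with fixed set $S^2=\R^2\cup\{\infty\}$. Choose distinct points $P_1,\dots,P_g\in\R^2$ and signs $\epsilon_1,\dots,\epsilon_g$, of which $p$ are positive. Blow up $P_i$, using the complex coordinates $(z_1,z_2)$ if $\epsilon_i=1$ and $(z_1,\bar z_2)$ if $\epsilon_i=-1$. We obtain a 4-manifold $X$ with an involution $\tau$, and invariant exceptional spheres $E_i$ with $E_i\cdot E_i=-\epsilon_i$. The fixed set is the real blow-up $N_g$ of $S^2$ at the $P_i$. Its exceptional circles $E_i\cap N_g$ represent the classes $x_i$, and we denote them by $x_i$ as well.

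The quotient of $\C P^2$ by conjugation is $S^4$ \cite{Ku}, with a standard projective plane as branch set. Hence $X/\tau=S^4$, and the inclusion of $N_g$ is $e_{p,n}$. Moving the points $P_i$ produces a smooth, hence trivial, family of manifolds with involution. We may therefore move them by any isotopy of $S^2$.

We also use the familiar description of the same surface as $G\cup D$. Here $G$ lies in the equator $S^3$ and is a boundary connected sum of $g$ unknotted M\"obius bands with one half twist each, of signs $\epsilon_i$ up to an overall sign, and $D$ is a trivial disk in the lower hemisphere.

Guillou and Marin \cite{GM} associate to a smooth embedding of $N_g$ in $S^4$ a function $q:H_1(N_g;\Z_2)\to\Z_4$ with
$$q(x+y)=q(x)+q(y)+2(x\cdot y).$$
It is preserved by every extendable diffeomorphism. For $I\subset\{1,\dots,g\}$ put
$$x_I=\sum_{i\in I}x_i,\qquad s(I)=\sum_{i\in I}\epsilon_i .$$
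For $e_{p,n}$ we have $q(x_I)\equiv s(I) \pmod 4$, up to an overall sign which plays no role. We write $\mathcal O(q)$ for the group of automorphisms of $H_1(N_g;\Z_2)$ preserving $q$.

A smooth simple closed curve $\gamma\subset S^2$ has a strict transform $\hat\gamma\subset N_g$. We say that $\hat\gamma$ has {\em type $I$\/} if $\gamma$ contains $P_i$ exactly for $i\in I$. Then $[\hat\gamma]=x_I$, and $\hat\gamma$ is two-sided if and only if $|I|$ is even. Every $I$ occurs as a type.

\section{Generators for $\Gamma_2(N_g)$ and $\mathcal O(q)$}

Let $t_c$ be a Dehn twist about a two-sided circle $c$. If a one-sided circle $m$ meets $c$ transversely in one point, the {\em $Y$-homeomorphism\/} $Y_{m,c}$ slides a M\"obius neighborhood of $m$ once along $c$. It satisfies
\begin{equation}\label{eq:Y}
fY_{m,c}f^{-1}=Y_{f(m),f(c)},\qquad Y_{m,c}\,t_c\,Y_{m,c}^{-1}=t_c^{-1}.
\end{equation}
Let $\Gamma_2(N_g)$ be the group of mapping classes acting trivially on $H_1(N_g;\Z_2)$.

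\begin{thm}[Szepietowski \cite{Sz}; for this form see \cite{HS}]\label{thm:Sz}
The group $\Gamma_2(N_g)$ is generated by $Y$-homeomorphisms of the form $Y_{x_i,c}$, together with squares $t_c^2$ of twists about strict transforms $c$ of types $I$ with $|I|=4$.
\end{thm}

For $g\le 3$ there are no generators of the second kind; the cases $g\le2$ are classical \cite{Li}. Put $T_a(x)=x+(x\cdot a)a$, so that $(t_c)_*=T_{[c]}$.

\begin{thm}[{Nowik \cite[Theorem 3.2]{No}}]\label{thm:No}
For any $\Z_4$-valued quadratic refinement $q$ of a non-degenerate form over $\Z_2$, the group $\mathcal O(q)$ is generated by the $T_a$ with $q(a)=2$ and the $T_aT_bT_{a+b}$ with $q(a)=q(b)=q(a+b)=0$.
\end{thm}

\section{Extensions by diffeomorphisms}

In this section ``extendable'' means $e_{p,n}$-extendable. We follow the plan of \cite{H3} and prove two statements.

\begin{lem}\label{lem:level2}
If $pn\ne0$ or $g\le3$, every element of $\Gamma_2(N_g)$ is extendable.
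\end{lem}

\begin{lem}\label{lem:onto}
If $pn\ne0$ or $g\le3$, every element of $\mathcal O(q)$ is induced by an extendable diffeomorphism.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Necessity was noted in Section \ref{sec:model}. If $\phi$ preserves $q$, Lemma \ref{lem:onto} gives an extendable $\psi$ with $\psi^{-1}\phi\in\Gamma_2(N_g)$. By Lemma \ref{lem:level2}, $\phi$ is extendable.
\end{proof}

\subsection{Slides and twists}
The next two lemmas hold for all $p$ and $n$. They are Hirose's constructions, written in our model.

\begin{lem}\label{lem:slide}
Let $N'$ be the blow-up of $S^2$ at some of the $P_i$. Let $f$ be a diffeomorphism of $N'$ which is isotopic to the identity. Suppose that near each remaining $P_i$, in coordinates centered there, $f$ is the identity or $(u_1,u_2)\mapsto(u_1,-u_2)$. Then the lift of $f$ to $N_g$ is extendable. In particular every $Y_{x_i,c}$ is extendable.
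\end{lem}

\begin{proof}
Extend the isotopy equivariantly over the corresponding blow-up of $\C^2\cup\{\infty\}$. The final map preserves orientation. After adjusting it in the normal directions, we may assume that near each remaining $P_i$ it is the identity or $(z_1,z_2)\mapsto(z_1,-z_2)$. These maps are linear for both complex structures, so we get an equivariant diffeomorphism of $X$. We make it a linear isometry on a tubular neighborhood of $N_g$, and it then descends to a diffeomorphism of $S^4$. Finally, $Y_{x_i,c}$ is obtained in this way by pushing $P_i$ around the image of $c$.
\end{proof}

\begin{lem}\label{lem:twist}
Let $c$ be a strict transform of type $I$. If $s(I)=0$, then $t_c^2$ is extendable. If $s(I)=\pm2$, then $t_c$ is extendable.
\end{lem}

\begin{proof}
Moving the points, assume that $c$ is the strict transform of $(\R\times0)\cup\{\infty\}$. The strict transform of $(\C\times0)\cup\{\infty\}$ is an invariant sphere of self-intersection $-s(I)$ which meets $N_g$ in $c$. Its quotient is a disk bounded by $c$. A regular neighborhood of this disk is a 4-ball meeting $N_g$ in a pushed-in unknotted annulus with core $c$ and $|s(I)|$ half twists (compare \cite{AK}). For the untwisted annulus $t_c^2$ extends over the ball relative to its boundary, and for the Hopf band $t_c$ does; see the introduction and Proposition 2.1 of \cite{H2}.
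\end{proof}

\subsection{The level 2 subgroup}

\begin{proof}[Proof of Lemma \ref{lem:level2}]
By Theorem \ref{thm:Sz} and Lemmas \ref{lem:slide} and \ref{lem:twist}, we need only treat $t_c^2$, where $c=\hat\gamma$ has type $\{i,j,k,l\}$ and $\epsilon_i=\epsilon_j=\epsilon_k=\epsilon_l$. Since $pn\ne0$ in this case, there is an index $r$ with $\epsilon_r=-\epsilon_i$.

Push $\gamma$ slightly off $P_l$ to obtain $\gamma_0$, and put $m=\hat\gamma_0$. Then $m$ is one of the two resolutions of the single crossing of $c\cup x_l$. So $m=t_c^{\delta}(x_l)$ up to isotopy, with $\delta=\pm1$.

Next push a finger of $\gamma_0$ until it reaches $P_r$, avoiding the other points. This gives a strict transform $c'$ of type $\{i,j,k,r\}$. Pushing it back off $P_r$ recovers $\gamma_0$, so $m=t_{c'}^{\pm1}(x_r)$. By Lemma \ref{lem:twist}, $t_{c'}$ is extendable. Thus $Y_{m,c}$ is conjugate by an extendable map to a map of the form $Y_{x_r,c''}$, and is extendable by Lemma \ref{lem:slide}. By \eqref{eq:Y},
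$$t_c^{2\delta}=t_c^{\delta}\,Y_{x_l,c}\,t_c^{-\delta}\,Y_{x_l,c}^{-1}=Y_{m,c}\,Y_{x_l,c}^{-1}$$
is extendable too.
\end{proof}

\subsection{The group $\mathcal O(q)$}
We use the following identity. Suppose that the intersection form vanishes on a subspace $U$, and that $A\subset U$ is an affine subspace of dimension 3. Then
\begin{equation}\label{eq:eight}
\prod_{v\in A}T_v=\mathrm{id}.
\end{equation}
Indeed, the product sends $x$ to $x+\sum_{v\in A}(x\cdot v)v$, and a polynomial function of degree at most 2 sums to zero over $\Z_2^3$.

\begin{proof}[Proof of Lemma \ref{lem:onto}]
Let $H\subset\mathcal O(q)$ be the subgroup induced by extendable maps. By Lemma \ref{lem:twist}, $T_{x_J}\in H$ whenever $s(J)=\pm2$. We check the generators of Theorem \ref{thm:No}.

First consider $T_{x_I}$ with $s(I)\equiv2\pmod4$ and $|s(I)|\ge6$. Then $g\geq 6$, so $pn\ne0$. By symmetry assume $s(I)\ge6$. Call an index positive or negative according to its sign.

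Suppose that $I\ne\{1,\dots,g\}$. If $I$ omits a negative index, let $J$ consist of this index and three positive indices of $I$. Then $s(J)=2$ and $T_{x_J}(x_I)=x_{I'}$, where $I'$ is a proper subset with $s(I')=s(I)-4$. Otherwise $I$ omits a positive index. Let $J$ consist of this index, two positive indices of $I$ and one negative index. Then $s(J)=2$ and $T_{x_J}(x_I)=x_{I'}$, where $s(I')=s(I)$ and $I'$ omits a negative index. Repeating these steps, we conjugate $T_{x_I}$ by an element of $H$ to some $T_{x_J}$ with $s(J)=2$. Hence $T_{x_I}\in H$.

Suppose that $x_I=w=x_1+\dots+x_g$. Then $g$ is even and $g\ge8$. The intersection form vanishes on the 4-dimensional space
$$U=\langle x_1+x_2,\ x_3+x_4,\ x_5+x_6,\ w\rangle .$$
So $q|_U$ is a nonzero homomorphism to $2\Z_4$. Applying \eqref{eq:eight} to $\{v\in U\mid q(v)=2\}$ writes $T_w$ as a product of seven transvections already known to lie in $H$.

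Now consider $T_aT_bT_{a+b}$, where $q$ vanishes on $V=\langle a,b\rangle$. This is the identity unless $\dim V=2$, which we assume. If some $v\in V^\perp$ has $q(v)=2$, then \eqref{eq:eight} gives
$$T_aT_bT_{a+b}=T_vT_{v+a}T_{v+b}T_{v+a+b}\in H.$$
Suppose there is no such $v$. The vectors of $V^\perp$ on which $q$ is even then form an isotropic subspace of dimension at least $g-3$. Hence $g-3\le g/2$, that is, $g\le6$. Moreover, summing over cosets of $V$,
$$(1+\sqrt{-1})^p(1-\sqrt{-1})^n=\sum_x \sqrt{-1}^{\,q(x)}=\sum_{x\in V^\perp}\sqrt{-1}^{\,q(x)},$$
and the last sum has positive real part. So $p-n\equiv0,\pm1\pmod8$, and therefore $|p-n|\le1$. In this case Theorem \ref{thm:H} applies. The element is a product of transvections induced by Dehn twists and preserves $q$, so it lies in $H$.
\end{proof}

\section{Extensions by homeomorphisms}

Assume $g\geq4$ for the moment. Let $S\subset N_g$ be an oriented torus with two holes whose complement is connected. Denote its boundary circles by $\partial_1,\partial_2$, and put
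$$\beta_S=t_{\partial_1}t_{\partial_2}^{-1}.$$
Both twists are right-handed for the orientation of $S$, and are supported in a collar of $\partial S$ in $S$. If $\delta$ is an arc in $S$ from $\partial_1$ to $\partial_2$, then
\begin{equation}\label{eq:var}
\beta_S(\delta)-\delta\ \text{ is homologous in the collar to }\ \pm\partial S .
\end{equation}

Let $\Lambda=\Z[t^{\pm1}]$. We use a special case of a theorem of Conway and Powell.

\begin{thm}[{\cite[Theorem 1.10]{CP}}]\label{thm:CP}
Let $W$ be a compact oriented 4-manifold with $\pi_1(W)=\Z$ and connected boundary. Suppose that $\pi_1(\partial W)\to\Z$ is onto and that $H_1(\partial W;\Lambda)$ is $\Lambda$-torsion. An orientation preserving homeomorphism of $\partial W$ which preserves the map to $\Z$ and induces the identity on $H_1(\partial W;\Lambda)$ extends to a homeomorphism of $W$.
\end{thm}

\begin{lem}\label{lem:BP}
If $pn=0$, then $\beta_S$ extends to a homeomorphism of $S^4$ supported in a 4-ball.
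\end{lem}

\begin{proof}
Use the description $G\cup D$ of Section \ref{sec:model}, and isotope $S$ into the interior of $G$. Push the interior of $S$ into the upper hemisphere $B^4$, and push $G-S$ into the lower one. The surface now meets $B^4$ in a pushed-in connected Seifert surface $S$ of a link. Its exterior $W$ in $B^4$ has fundamental group $\Z$, generated by a meridian. We have $\partial W=Q\cup(S\times S^1)$, where $Q$ is the link exterior. We choose the framing so that $\pi_1(S\times\{1\})$ maps trivially to $\Z$.

Let $A$ be a Seifert matrix of $S$. Since $N_g-S$ is connected, $H_1(S;\Z)\to H_1(G;\Z)$ is injective. The matrix $A+A^T$ represents the restriction of the Gordon-Litherland form of $G$ \cite{GL}, which is definite because $pn=0$. Thus $\det(A-tA^T)\ne0$, and $H_1(Q;\Lambda)$ is torsion. The infinite cyclic cover of $S\times S^1$ is $S\times\R$, so the Mayer-Vietoris sequence shows that $H_1(\partial W;\Lambda)$ is torsion.

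Define a homeomorphism of $\partial W$ by the identity on $Q$ and $\beta_S\times\mathrm{id}$ on $S\times S^1$. By \eqref{eq:var}, its lift to the infinite cyclic cover changes any 1-cycle by a multiple of $\partial S$ in $S\times\R$. This is a boundary, so Theorem \ref{thm:CP} extends the homeomorphism over $W$. Extend it further by $\beta_S\times\mathrm{id}$ on $S\times D^2$, and by the identity outside $B^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Consider the Smith transfer
$$H_1(N_g;\Z_2)\cong H_2(S^4,N_g;\Z_2)\longrightarrow H_2(X;\Z_2),$$
which sends a relative cycle to its full preimage. It is natural for equivariant homeomorphisms \cite[Chapter III]{Br}. It sends $x_i$ to $[E_i]$, so it is an isomorphism. A homeomorphism of $S^4$ extending $\phi$ lifts to an equivariant homeomorphism of $X$. When $pn=0$, the $\pm[E_i]$ are the only integral classes of square $\pm1$, so the lift permutes them. Hence $\phi_*$ permutes the $x_i$.

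Conversely, $T_{x_i+x_j}$ is the transposition of $x_i$ and $x_j$, and is induced by an extendable twist by Lemma \ref{lem:twist}. It remains to extend the elements of $\Gamma_2(N_g)$. By Theorem \ref{thm:Sz} and Lemma \ref{lem:slide}, it is enough to treat $t_c^2$ for $c$ of type $I$ with $|I|=4$.

Let $N'\cong N_4$ be the blow-up of $S^2$ at the points indexed by $I$. In $N'$ the circle $c$ is dual to $w_1$, so its complement is orientable. Choose an annular neighborhood of $c$ in $N'$ which contains the remaining $P_i$ in its interior. The closure $S$ of its complement is a torus with two holes. Since $N'$ is non-orientable, the orientations induced by $S$ on the two ends of the annulus disagree. Hence $\beta_S$ is isotopic in $N'$ to $t_c^{\pm2}$. By Lemma \ref{lem:slide}, $t_c^{\mp2}\beta_S$ is extendable as a map of $N_g$. By Lemma \ref{lem:BP}, $t_c^2$ is topologically extendable.

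Finally, if $g\le5$, the only vectors with $q(x)=q(x_1)$ are the $x_i$ and, when $g=5$, the characteristic vector $x_1+\dots+x_5$. The latter is fixed by $\mathcal O(q)$, so $\mathcal O(q)$ permutes the $x_i$. If $g\ge6$, a twist about a circle of type $\{1,\dots,6\}$ preserves $q$ but does not permute the $x_i$.
\end{proof}

\section{An obstruction for extremal Euler number}

Let $M_\phi$ be the mapping torus of a diffeomorphism $\phi$ of $N_g$, and let $\Z^w$ be its orientation local system. Since $(\Z^w)^{\otimes3}=\Z^w$, three classes in $H^1(M_\phi;\Z^w)$ have an integer triple product. It is the triple intersection number of the dual classes in $H_2(M_\phi;\Z)$. This is a non-orientable version of Johnson's description of his homomorphism by mapping tori \cite{Jo}.

\begin{thm}\label{thm:triple}
Let $e:N_g\to S^4$ be a smooth embedding with extremal Euler number. If $\phi$ is $e$-extendable, then
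$$\langle\alpha_1\cup\alpha_2\cup\alpha_3,[M_\phi]\rangle=0\quad\text{for all }\alpha_1,\alpha_2,\alpha_3\in H^1(M_\phi;\Z^w).$$
\end{thm}

\begin{proof}[Proofs of Theorem \ref{thm:main} (2) and Corollary \ref{cor:exotic}]
Take $\beta=\beta_S$ and $\phi=\beta^k$. Let $a_1,a_2\subset S$ be circles outside the support of $\beta$ which meet transversely in one point $y$. They sweep out tori in $M_\phi$ meeting in $\{y\}\times S^1$. Let $\gamma$ be an oriented circle which misses $y$ and meets $S$ in a single arc from $\partial_1$ to $\partial_2$. By \eqref{eq:var}, $\gamma\times[0,1]$ can be closed up to an integral 2-cycle by a chain in one fiber which has multiplicity $\pm k$ at $y$. These three cycles have triple intersection number $\pm k$.

By Theorem \ref{thm:triple}, no nonzero power of $\beta$ is $e$-extendable. So the powers of $\beta$ lie in distinct cosets of the extendable subgroup, and no two of the embeddings $e\circ\beta^k$ are smoothly isotopic. For $e=e_{g,0}$ they are topologically ambient isotopic, by Lemma \ref{lem:BP} and the Alexander trick.
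\end{proof}

The rest of the paper proves Theorem \ref{thm:triple}. We show that invariant instantons on the double branched cover give a null-bordism of the orientation cover of $M_\phi$ over which the $\alpha_i$ extend rationally, up to an error that does not affect the triple product. Fixed sets in Donaldson's moduli space have been used to study group actions, for example in \cite{BM,HL}. Classes like our $\mu(\alpha)$ occur in \cite{KM1}. For a related constraint on families of definite 4-manifolds, obtained from Seiberg-Witten theory, see \cite{Ba}.

\subsection{Invariant connections}
Write $F=e(N_g)$. From now on $X$ is the double cover of $S^4$ branched along $F$, with involution $\tau$. By \cite{Ma}, $H_1(X;\Z_2)=0$, $b_2(X)=g$, and the signature of $X$ is $\pm g$. Orient $S^4$ so that $X$ is negative definite; the Euler number of $F$ in $S^4$ is then $2g$. The transfer shows that $\tau^*=-1$ on $H^2(X;\Z)$.

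After an isotopy fixing $F$, an extension of $\phi$ is a linear isometry on a tubular neighborhood of $F$, and it lifts to an equivariant diffeomorphism of $X$. The mapping torus of the lift is a bundle with fibers $X_t$, $t\in S^1$. It carries a fiberwise involution with fixed set $M_\phi$. Choose invariant metrics on the fibers.

Let $\B_k$ be the space of isomorphism classes of $(t,E,\tilde\tau,A)$, where
\begin{itemize}
\item $E\to X_t$ is an $SU(2)$-bundle with $c_2(E)=k$;
\item $\tilde\tau$ is a lift of $\tau$ to $E$ with $\tilde\tau^2=-1$;
\item $A$ is a $\tilde\tau$-invariant connection of class $L^2_3$.
\end{itemize}
Such an object is {\em irreducible\/} if its only automorphisms are $\pm1$. A reducible one has an invariant splitting $E=\ell\oplus\ell^{-1}$, so $c_1(\ell)=\tau^*c_1(\ell)=-c_1(\ell)$. As $H^2(X;\Z)$ has no 2-torsion, $c_1(\ell)=0$ and $k=0$. Thus $\B_1$ has no reducibles and is a Hilbert manifold. The same argument shows that a reducible flat connection in $\B_0$ is trivial.

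For fixed $t$ these are the singular connections on $(S^4,F)$ of Kronheimer and Mrowka, modulo the determinant-1 gauge group. Their action is $\kappa=k/2$. We use two results of \cite[Section 2]{KM2}, where non-orientable $F$ is allowed.

\smallskip
\noindent{\bf (A)} The linearized anti-self-duality equation, with gauge fixing, has index
$$8\kappa-3+\chi(F)+\tfrac12F\cdot F=4k-1.$$

\noindent{\bf (B)} Its real determinant line is trivial over the irreducible connections, for fixed $t$ \cite[Proposition 2.12]{KM2}.
\smallskip

We also use the theorems of Taubes and Donaldson on concentrated instantons \cite{Ta,D1}; see \cite[Chapters 7--9]{FU} and \cite[Chapters 7, 8]{DK}, and \cite{D2} for $\pi_1(X)\neq1$. They concern ordinary instantons with $c_2=1$ on a manifold with $b_1=b^+=0$.

\smallskip
\noindent{\bf (C)} There is an open set of irreducible regular instantons, the {\em collar}, which the center and scale map identifies with $X\times(0,\lambda_0)$. A sequence of instantons converging to the trivial connection with one bubble eventually lies in the collar, with scale tending to $0$.

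\noindent{\bf (D)} For $x\in X$, collapse the complement of a small ball about $x$ to obtain a map $X\to S^4_x=T_xX\cup\{\infty\}$. Pull back the half-spin bundle with $c_2=1$. For small $\lambda$, Taubes' construction gives an instanton $A(x,\lambda)$ on this bundle. It lies in the collar, depends continuously on $x$, and has center tending uniformly to $x$ as $\lambda\to0$.
\smallskip

The constructions in (C) and (D) are determined by the metric. So they commute with isometries, and they apply uniformly to our compact family of metrics.

Along $F$, let $L\subset E$ be the $\sqrt{-1}$-eigenbundle of $\tilde\tau$. Since $-1$ acts trivially on $L^{\otimes2}$, these squares form a line bundle $\mathbb K$ over $\B_1\times_{S^1}M_\phi$. Let $\pi$ be the projection of this space to $\B_1$; its fiber is $F$. For $\alpha\in H^1(M_\phi;\Z^w)$, integration along the fiber defines
$$\mu(\alpha)=\pi_!\bigl(c_1(\mathbb K)\cup\alpha\bigr)\in H^1(\B_1;\Z).$$

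\subsection{The collar}
By (C), the gauge classes in the collar fixed by $\tau$ are those with center on $F$. Over all $t$ they form $M_\phi\times(0,\lambda_0)$. Each of them is preserved by exactly two lifts $\pm\tilde\tau$, and the two resulting objects are not isomorphic. Fix a small $\lambda_1$, and let $\varpi:C\to M_\phi$ be the resulting double cover of the slice $\lambda=\lambda_1$.

\begin{lem}\label{lem:collar}
These lifts satisfy $\tilde\tau^2=-1$, so that $C\subset\B_1$. The cover $\varpi$ is the orientation cover, and $\mu(\alpha)|_C=\pm2\varpi^*\alpha$.
\end{lem}

\begin{proof}
By (D), the slice is homotopic, within the fixed part of the collar, to the family $A(x,\lambda)$, $x\in M_\phi$. So we may compute with this family.

The involution induces $\mathrm{diag}(1,1,-1,-1)$ on $T_xX$. Its two spin lifts preserve $A(x,\lambda)$ and have square $-1$. On the fixed sphere $S^2_x=T_xF\cup\{\infty\}$, the two eigenbundles in the half-spin bundle have degrees $1$ and $-1$, and they are exchanged when $\tilde\tau$ is replaced by $-\tilde\tau$. Thus a choice of lift amounts to an orientation of $T_xF$, namely the one for which $L$ has degree $1$. This identifies $C$ with the orientation cover.

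Over $C$, the bundle $\mathbb K$ is pulled back by the collapsing maps from the bundle of oriented spheres $S_x^2$, on whose fibers it has degree $2$. Hence $c_1(\mathbb K)=2U+\pi^*u$, where $U$ is the Thom class of the graph of $\varpi$ and $u\in H^2(C;\Z)$. Now $\pi_!(U\cup\alpha)=\pm\varpi^*\alpha$, and $\pi_!(\pi^*u\cup\alpha)=0$ because $\pi_!\alpha$ has negative degree.
\end{proof}

In particular,
\begin{equation}\label{eq:16}
\langle\mu(\alpha_1)\mu(\alpha_2)\mu(\alpha_3),[C]\rangle=\pm16\,\langle\alpha_1\alpha_2\alpha_3,[M_\phi]\rangle .
\end{equation}
Let $\B$ be the component of $\B_1$ containing $C$.

\begin{lem}\label{lem:orient}
The determinant line is trivial over $\B$.
\end{lem}

\begin{proof}
The fibers of $C\to S^1$ are connected, since $F$ is non-orientable. Hence so are the fibers of $\B\to S^1$, and $\pi_1(\B)$ is generated by loops in a fiber and loops in $C$. On the former the line is trivial by (B). Along $C$ the solutions are regular and form the orientable manifold $C\times(0,\lambda_0)$, so the line is trivial there too.
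\end{proof}

\subsection{Flat connections and compactness}
Let $\mathcal R\subset\B_0$ be the set of nontrivial flat connections. It consists of irreducibles. It is compact, because $b_1(X)=0$ implies that the trivial connection is isolated. For a standard embedding $X$ is simply connected, so $\mathcal R$ is empty and one can take $\sigma=0$ below. In general we perturb the equation away from $F$.

Let $X_0\subset X$ be the complement of an open tubular neighborhood of $F$, invariant under $\tau$ and the monodromy. Since $\pi_1(X_0)\to\pi_1(X)$ is onto, each $r\in\mathcal R$ stays irreducible on $X_0$. By unique continuation, the cokernel of the linearized equation at $r$ is spanned by finitely many smooth invariant self-dual forms $\omega$ supported in the interior of $X_0$.

Take a small slice through $r|_{X_0}$ in the space of invariant connections on $X_0$, and a bump function of $t$ and of the point of this slice. Multiply the self-dual part of $\omega$ by the bump function. Extend the result by gauge equivariance, and by zero elsewhere. This gives a perturbation term which depends only on $t$ and $A|_{X_0}$, and is defined on both $\B_0$ and $\B_1$. It is uniformly bounded, and it vanishes when $A|_{X_0}$ is near the trivial connection. Finitely many such terms span the cokernels along all of $\mathcal R$. Let $\sigma$ be a small generic linear combination of them, and consider
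\begin{equation}\label{eq:asd}
F_A^++\sigma(t,A)=0 .
\end{equation}

\begin{lem}\label{lem:compact}
In $\B_0$, equation \eqref{eq:asd} has only finitely many nontrivial solutions $B_1,\dots,B_m$. A sequence of solutions in $\B_1$ has a subsequence which converges in $\B_1$, or converges to a solution in $\B_0$ away from a single point of $F$.
\end{lem}

\begin{proof}
Along a subsequence of any sequence of solutions, either $\sigma$ vanishes identically, or the restrictions to $X_0$ are bounded in $L^2_3$ modulo gauge. In the latter case $F_A^+$ is also bounded in $L^2_3$, and curvature can concentrate only where the equation is unperturbed. In both cases Uhlenbeck's compactness theorem and elliptic regularity apply \cite[Chapter 4]{DK}.

The energy of a solution is $8\pi^2k+2\|\sigma\|_{L^2}^2$, and each bubble carries at least $8\pi^2$. For $k=1$ there is therefore at most one bubble. By invariance it lies on $F$. So the convergence on $X_0$ is strong, and the limit solves \eqref{eq:asd}.

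For $k=0$ there are no bubbles, and for small $\sigma$ all solutions are close to flat ones. Those near the trivial connection solve the unperturbed equation, so they are flat and hence trivial. Near $\mathcal R$, Sard's theorem shows that the solutions are regular in the one-parameter family. By (A) they form a compact manifold of dimension $-1+1=0$.
\end{proof}

\subsection{The bordism}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Let $\mathcal Z$ be the set of solutions of \eqref{eq:asd} in $\B$, with the part $\lambda<\lambda_1$ of the collar removed. We take $\lambda_1$ so small that $\sigma$ vanishes near this part and near $C$.

Choose an open interval $J\subset S^1$ containing the parameters of $B_1,\dots,B_m$, and trivialize the family over $J$. Let $\gamma_1,\gamma_2,\gamma_3\subset F$ be oriented 1-cycles dual to the restrictions of $\alpha_1,\alpha_2,\alpha_3$, with no point common to all three. Over $J$, the class $\pm\mu(\alpha_i)$ is the pull-back of the generator of $H^1(U(1);\Z)$ by the holonomy $h_i$ of $L^{\otimes2}$ along $\gamma_i$. Choose $z_i\in U(1)$ different from every $h_i(B_j)$, and put
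$$O_i=\{t\in J,\ h_i\ne z_i\}\subset\B,\qquad O=O_1\cup O_2\cup O_3 .$$
The class $\mu(\alpha_i)$ vanishes on the open set $O_i$. Hence $\mu(\alpha_1)\mu(\alpha_2)\mu(\alpha_3)$ vanishes on $O$.

We claim that $\mathcal Z-O$ is compact. If not, Lemma \ref{lem:compact} gives a sequence in it which bubbles at a point $x\in F$. The limit is not trivial, by (C) and the definition of $\mathcal Z$. So it is some $B_j$. Choose $i$ with $x\notin\gamma_i$. Then $h_i$ converges to $h_i(B_j)\neq z_i$, and the sequence eventually enters $O_i$. This is a contradiction.

The smooth function $\rho(A)=\int|F_A|^4$ is proper on $\mathcal Z$, since a bound on it excludes bubbling. Choose $R$ larger than its maximum on $C\cup(\mathcal Z-O)$. Then $\mathcal Z\cap\{\rho\le R\}$ is compact, and $\mathcal Z\cap\{\rho=R\}\subset O$.

Equation \eqref{eq:asd} is a Fredholm section over the Hilbert manifold $\B$, of index $3+1=4$ by (A), and it is transverse near $C$. Near the compact set $\mathcal Z\cap\{\rho\le R\}$, reduce it in the usual way to a section of a finite rank bundle over a finite dimensional submanifold of $\B$. Perturb this section slightly to make it transverse, leaving it unchanged near $C$, and cut the zero set at a regular value of $\rho$ close to $R$. We obtain a compact 4-manifold in $\B$ with boundary $C\sqcup C'$, where $C'\subset O$ is possibly empty. It is orientable by Lemma \ref{lem:orient}.

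The class $\mu(\alpha_1)\mu(\alpha_2)\mu(\alpha_3)$ is defined on this 4-manifold and vanishes on $C'$. So it evaluates to zero on $C$, and \eqref{eq:16} gives the theorem.
\end{proof}

\end{document}
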